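# A maximum principle proof of Perelman's asymptotic soliton theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the blow-down limits of a κ-solution of the Ricci flow are complete nonflat gradient shrinking solitons. By the maximum principle, the reduced volume density lies below an exact solution of the conjugate heat equation. The $L^1$ distance between the two is at most the drop in reduced volume, and this drop vanishes under blow-down. The proof starts from the definition of the reduced distance. It uses no cut locus, no distributional inequalities, no scale-invariant lower bound for the reduced distance, and no convergence of gradients.

## 1. Introduction

We work in backward time $\tau=t_0-t$, where $t_0$ is any time of the ancient solution. A *κ-solution* is a family $g(\tau)$, $\tau\ge0$, of complete nonflat metrics on a connected manifold $M^n$ with the following properties:

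- $\partial_\tau g=2\,\mathrm{Ric}$.
- The curvature operator is nonnegative and bounded. As usual, the bound is uniform on compact time intervals, so that Hamilton's Harnack inequality applies.
- If $|\mathrm{Rm}|\le r^{-2}$ on $B_{g(\tau)}(x,r)\times[\tau,\tau+r^2]$, then this ball has $g(\tau)$-volume at least $\kappa r^n$.

Fix $p\in M$. Perelman's reduced distance is
$$
l(x,\tau)=\frac1{2\sqrt\tau}\inf_\gamma\mathcal L(\gamma),\qquad
\mathcal L(\gamma)=\int_0^\tau\sqrt s\,\big(R(\gamma(s),s)+|\gamma'(s)|^2_{g(s)}\big)\,ds,
$$
where $\gamma(0)=p$ and $\gamma(\tau)=x$. The reduced volume and its density are
$$
V(\tau)=\int_M u\,d\mu_{g(\tau)},\qquad u=(4\pi\tau)^{-n/2}e^{-l}.
$$
Given $\tau_k\to\infty$, put $g_k(\tau)=\tau_k^{-1}g(\tau_k\tau)$ and $l_k(x,\tau)=l(x,\tau_k\tau)$.

**Theorem.** *Let $x_k$ be a minimum point of $l(\cdot,\tau_k)$, or more generally let $\sup_k l(x_k,\tau_k)<\infty$. Along a subsequence, the pointed flows $(M,g_k(\tau),x_k)$, $0<\tau<\infty$, converge smoothly to a flow $(M_\infty,g_\infty(\tau),x_\infty)$, and $l_k$ converges locally uniformly to a smooth function $l_\infty$. Every $g_\infty(\tau)$ is complete and nonflat, and*
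$$
\mathrm{Ric}_{g_\infty}+\nabla^2l_\infty=\frac{g_\infty}{2\tau}.
$$

This is Proposition 11.2 of Perelman [P]. It contains the main theorem of Ye [Y2, Theorem 3.1] and his identification of the potential [Y2, Proposition 4.1].

### Previous proofs

Perelman's sketch was completed by Ye [Y1, Y2], Kleiner–Lott [KL, §39], Cao–Zhu [CZhu, §6.2] and Morgan–Tian [MT, §9.2]. These proofs first develop $\mathcal L$-geometry as far as the monotonicity of $V$ and distributional differential inequalities for $l$. They then carry these to the limit.

Cheng and Zhang [ChZ] obtain the soliton equation under more general hypotheses. They avoid both the quadratic lower bound for $l$ and the convergence of reduced volumes. They still take as input the theory of the $\mathcal L$-cut locus, the distributional inequalities and the monotonicity theorem.

There are also proofs by entropy and heat kernel bounds. They cover suitably chosen sequences in dimension three [Z] and Type I solutions [CZha]. Bamler's much larger theory [B] produces tangent flows at infinity, which agree with Perelman's limits [CMZ].

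### What is new

The theorem is Perelman's; the contribution here is the proof. Its main step is the inequality
$$
\|v-u\|_{L^1(g(\tau))}\le V(a)-V(\tau),
$$
where $v$ solves the conjugate heat equation with $v=u$ at time $a$. To my knowledge, this inequality has not been used before to identify the limit. It gives the monotonicity of $V$, the equation for the limit, and the rigidity needed for nonflatness. As a result, a single pointwise lemma replaces the $\mathcal L$-geometry required by the reduced distance proofs above, including [ChZ].

| Task | In [Y1, Y2] | Here |
|---|---|---|
| Nonsmoothness of $l$ | Cut locus and distributional inequalities | A smooth support function (Lemma 1) |
| Monotonicity and rigidity of $V$ | Separate theorems | One comparison (Proposition 3) |
| Conjugate heat equation in the limit | Uniform quadratic lower bound, convergence of reduced volumes, test functions of noncompact support | The same comparison |
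| Passing $\lvert\nabla l_k\rvert^2$ to the limit | Laplacian bound and strong $W^{1,2}$ convergence | The first derivative test |
| Soliton equation | [P, Proposition 9.1] | Bochner's formula (Lemma 4) |

Several ingredients are borrowed, and are proved again below. Lemma 1 is Perelman's variation [P, §7], used as a barrier in the manner of Calabi [C]. Proposition 3 is a positive-time analogue of Perelman's comparison of $u$ with the heat kernel [P, Corollary 9.5]. Hsu [Hs, §6] also uses auxiliary solutions, on balls, in a related step of Perelman's argument. Step 3 in Section 6 is the stability argument for viscosity solutions [CL]. Identity (9) is a pointwise form of calculations of Topping [T1] and Lott [L]. Excluding a flat limit by its Gaussian integral is Perelman's idea.

## 2. Standard tools and notation

We use basic Riemannian geometry and the evolution equations
$$
R_\tau=-\Delta R-2|\mathrm{Ric}|^2,\qquad 
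\partial_\tau d\mu=R\,d\mu,\qquad 
\operatorname{tr}_g\partial_\tau\Gamma=2\operatorname{div}\mathrm{Ric}-\nabla R=0. \tag{1}
$$
Beyond these we quote four standard facts.

**(A) Hamilton's trace Harnack inequality** [H1]. On a κ-solution, for every vector $X$,
$$
R_\tau+2\langle\nabla R,X\rangle-2\,\mathrm{Ric}(X,X)\le0 .
$$
In particular $0\le R\le\Lambda:=\sup R(\cdot,0)$.

**(B) Hamilton's compactness theorem.** Let $(M_k,g_k(\tau),x_k)$, $\tau>0$, be complete backward Ricci flows. Suppose that for each $\rho>1$ the curvature is bounded on $B_{g_k(1)}(x_k,\rho)\times[1/\rho,\rho]$, uniformly in $k$. Suppose also that the volumes of $B_{g_k(1)}(x_k,1)$ have a positive lower bound. Then a subsequence converges smoothly to a pointed flow on $M_\infty\times(0,\infty)$, and $g_\infty(1)$ is complete.

This is the local form [T2, Theorem 1.2] of [H2], combined with the injectivity radius estimate of [CGT] and a diagonal argument. Completeness at other times is not automatic [T2], and we will prove it.

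**(C) Linear parabolic theory.** Let $P=\partial_\tau-\Delta+R$. Distributional solutions of $Pv=0$ are smooth.

On a κ-solution, let $v_0\ge0$ be bounded, continuous and integrable at time $a>0$. Then there is a continuous $v\ge0$ on $M\times[a,\infty)$ with $v(\cdot,a)=v_0$, with $Pv=0$ for $\tau>a$, and with
$$
\int_M v\,d\mu_{g(\tau)}\le\int_M v_0\,d\mu_{g(a)}.
$$
For noncompact $M$, one takes the increasing limit of Dirichlet solutions on exhausting domains $\Omega$. These satisfy $\frac d{d\tau}\int_\Omega v\,d\mu=\int_{\partial\Omega}\partial_\nu v\le0$. See [CTY, §5].

**(D) The direct method.** In the variable $t=\sqrt s$,
$$
\mathcal L(\gamma)=\int_0^{\sqrt\tau}\Big(\tfrac12|d\gamma/dt|^2+2t^2R\Big)\,dt .
$$
This is an ordinary action integral with smooth coefficients and bounded potential, and its metrics dominate the complete metric $g(0)$. Hence minimizers exist, they are smooth in $t$ up to the endpoints, and $l$ is continuous. With $X=d\gamma/ds$, the Euler–Lagrange equation is
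$$
\nabla_XX=\tfrac12\nabla R-2\,\mathrm{Ric}(X)-\frac X{2s}. \tag{2}
$$

Since $R\ge0$ and $g(s)\ge g(0)$, the Cauchy–Schwarz inequality gives the first of the crude bounds
$$
l(x,\tau)\ge\frac{d_{g(0)}(p,x)^2}{4\tau},\qquad V(\tau)\le e^{\Lambda\tau}. \tag{3}
$$
The second follows from the first, from $d\mu_{g(\tau)}\le e^{\Lambda\tau}d\mu_{g(0)}$, and from Bishop's volume comparison for $g(0)$.

Finally, for a smooth function $f$ on space-time, set
$$
\mathcal H[f]=2f_\tau+|\nabla f|^2-R+\frac f\tau,\qquad
\mathcal W[f]=2\Delta f-|\nabla f|^2+R+\frac{f-n}\tau .
$$
The chain rule gives
$$
P\big(\tau^{-n/2}e^{-f}\big)=\tfrac12\big(\mathcal W[f]-\mathcal H[f]\big)\,\tau^{-n/2}e^{-f}. \tag{4}
$$

## 3. Support functions

**Lemma 1.** *For each $(x,\tau)\in M\times(0,\infty)$ there is a smooth function $f\ge l$, defined near $(x,\tau)$, such that at $(x,\tau)$*
$$
f=l,\qquad \mathcal H[f]=\mathcal W[f]=0,\qquad |\nabla f|^2+R\le\frac{3l}\tau .
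$$

*Proof.* Let $\gamma$ be a minimizer for $(x,\tau)$, and let $X=\gamma'$. By (2),
$$
\frac d{ds}|X|^2=\langle\nabla R,X\rangle-2\,\mathrm{Ric}(X,X)-\frac{|X|^2}s,\qquad
\frac d{ds}R=R_\tau+\langle\nabla R,X\rangle. \tag{5}
$$
Adding these and using (A) shows that $|X|^2+R$ is nonincreasing along $\gamma$. Hence
$$
2\sqrt\tau\,l(x,\tau)=\mathcal L(\gamma)\ge\tfrac23\tau^{3/2}\big(|X|^2+R\big)\big|_{s=\tau}. \tag{6}
$$

Extend $\gamma$ smoothly a little beyond $\tau$. Choose a frame $e_1,\dots,e_n$ along $\gamma$ that is orthonormal at $s=\tau$ and solves $\nabla_Xe_i=-\mathrm{Ric}(e_i)$. It is then $g(s)$-orthonormal for every $s$, and smooth in $\sqrt s$. For small $y\in\mathbb R^n$ put
$$
Y_i=\sqrt{s/\tau}\;e_i,\qquad \gamma_y(s)=\exp^{g(s)}_{\gamma(s)}\Big(\sum_i y_iY_i(s)\Big).
$$
The map $(y,\sigma)\mapsto(\gamma_y(\sigma),\sigma)$ gives coordinates near $(x,\tau)$. At $\sigma=\tau$, the $y_i$ are normal coordinates centred at $x$. Define
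$$
f(\gamma_y(\sigma),\sigma)=\frac{\mathcal L(\gamma_y|_{[0,\sigma]})}{2\sqrt\sigma}.
$$
This function is smooth, as one sees in the variable $\sqrt s$. Since $\gamma_y(0)=p$, we have $f\ge l$, with equality at $(x,\tau)$.

*First derivatives.* The first variation formula gives $\nabla f=X(\tau)$ at $(x,\tau)$. So (6) is the asserted inequality. Differentiating $2\sqrt\sigma f(\gamma(\sigma),\sigma)=\mathcal L(\gamma|_{[0,\sigma]})$ at $\sigma=\tau$ gives
$$
f/\tau+2f_\tau+2|X|^2=R+|X|^2,
$$
which is $\mathcal H[f]=0$.

*The Laplacian.* For each $s$, the curve traced by $\gamma_y(s)$ as $y$ moves along the $i$-th axis is a $g(s)$-geodesic. Thus at $y=0$,
$$
\partial_{y_i}^2\big(R+|\gamma_y'|^2\big)=\nabla^2R(Y_i,Y_i)+2|\nabla_XY_i|^2-2\langle \mathrm{Rm}(Y_i,X)X,Y_i\rangle-2\langle(\partial_s\Gamma)(Y_i,Y_i),X\rangle .
$$
The last term comes from differentiating the geodesic equation in $s$. It sums to zero over $i$, by (1). Also $\nabla_XY_i=\sqrt{s/\tau}\,\big(\frac{e_i}{2s}-\mathrm{Ric}(e_i)\big)$. Summing over $i$, integrating, and using (1) and then (5), we obtain
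$$
\begin{aligned}
2\tau^{3/2}\Delta f
&=\int_0^\tau s^{3/2}\Big(\Delta R+2\Big|\mathrm{Ric}-\frac g{2s}\Big|^2-2\,\mathrm{Ric}(X,X)\Big)ds\\
&=\int_0^\tau s^{3/2}\Big(-R_\tau-2\,\mathrm{Ric}(X,X)-\frac{2R}s+\frac n{2s^2}\Big)ds\\
&=\int_0^\tau\Big(\frac d{ds}\Big[s^{3/2}(|X|^2-R)+n\sqrt s\Big]-\frac{\sqrt s}2\big(|X|^2+R\big)\Big)ds\\
&=\tau^{3/2}\big(|\nabla f|^2-R\big)+\sqrt\tau\,(n-f).
\end{aligned}
$$
There is no boundary term at $s=0$, because $s|X|^2$ is bounded. This is $\mathcal W[f]=0$. ∎

**Corollary 2.**

1. *The function $l(\cdot,\tau)$ attains its minimum, and the minimum is at most $n$.*
2. *$|\mathrm{Rm}|\le C(n)\,l/\tau$.*
3. *The function $\sqrt{1+l(\cdot,\tau)}$ is $\tau^{-1/2}$-Lipschitz for $g(\tau)$. The function $\log(1+l(x,\cdot))$ is $2$-Lipschitz in the variable $\log\tau$.*

*Proof.* The minimum exists by (3). At a minimum point, the support function satisfies $\nabla f=0$ and $\Delta f\ge0$. So $\mathcal W[f]=0$ and $R\ge0$ give $f\le n$ there.

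Part 2 follows from $R\le3l/\tau$ and $\mathrm{Rm}\ge0$.

For part 3, Lemma 1 gives $|\nabla f|^2\le3f/\tau$ at the point of contact, and $\mathcal H[f]=0$ gives $|f_\tau|\le2f/\tau$. Since $f$ touches $l$ from above, the upper Dini derivatives of the two functions, in every unit direction, are at most $\tau^{-1/2}$ and $2$ respectively. A continuous function with such a bound is Lipschitz with the same constant. ∎

## 4. Comparison with the conjugate heat equation

**Proposition 3.** *Let $a>0$, and let $v$ be the solution in (C) with $v(\cdot,a)=u(\cdot,a)$. Then $u\le v$, and*
$$
\int_M|v-u|\,d\mu_{g(\tau)}\le V(a)-V(\tau)\qquad\text{for all }\tau\ge a. \tag{7}
$$
*In particular, $V$ is nonincreasing and $V\le1$.*

*Proof.* Fix $b>a$ and $\varepsilon>0$, and suppose that $u-v-\varepsilon\tau$ is positive somewhere on $M\times[a,b]$. This function is negative at $\tau=a$. By (3) and $v\ge0$, it is also negative outside a compact set. So it has a positive maximum at some $(x,\tau)$ with $\tau>a$.

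Take $f$ from Lemma 1 at this point, and put $w=(4\pi\tau)^{-n/2}e^{-f}-v$. Then $w\le u-v$ nearby, with equality at $(x,\tau)$. At that point we therefore have
$$
w_\tau\ge\varepsilon,\qquad \Delta w\le0,\qquad w>0,
$$
and so $Pw\ge\varepsilon$. But $Pw=0$ there, by (4) and Lemma 1. This contradiction proves $u\le v$.

Now (7) follows from $\int v\,d\mu_{g(\tau)}\le V(a)$. Finally, $V(\tau)\le V(a)\le e^{\Lambda a}$, and letting $a\to0$ gives $V\le1$. ∎

## 5. Smooth solutions are solitons

**Lemma 4.** *Let $g(\tau)$, $\tau>0$, be any backward Ricci flow with $R\ge0$ and $g(1)$ complete. Suppose that a smooth function $f$ satisfies $\mathcal H[f]=0$ and $P(\tau^{-n/2}e^{-f})=0$ everywhere. Then*
$$
\mathrm{Ric}+\nabla^2f=\frac g{2\tau},\qquad |\nabla f|^2+R=\frac f\tau, \tag{8}
$$
*and $g(\tau)$ is isometric to $\tau g(1)$ for every $\tau>0$.*

*Proof.* Put $D=\partial_\tau+\nabla_{\nabla f}$. By (1), $\partial_\tau\Delta f=\Delta f_\tau-2\langle\mathrm{Ric},\nabla^2f\rangle$. Substituting $2f_\tau=R-|\nabla f|^2-f/\tau$ and using Bochner's formula, we find
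$$
\begin{aligned}
D(2\Delta f)&=\Delta R-2|\nabla^2f|^2-4\langle\mathrm{Ric},\nabla^2f\rangle-2\,\mathrm{Ric}(\nabla f,\nabla f)-\frac{\Delta f}\tau,\\
D\big(R-|\nabla f|^2\big)&=-\Delta R-2|\mathrm{Ric}|^2+2\,\mathrm{Ric}(\nabla f,\nabla f)+\frac{|\nabla f|^2}\tau,\\
D\Big(\frac{f-n}\tau\Big)&=\frac{R+|\nabla f|^2}{2\tau}-\frac{3f-2n}{2\tau^2}.
\end{aligned}
$$
Adding these three lines and $\frac3{2\tau}\mathcal W[f]$ gives
$$
\Big(D+\frac3{2\tau}\Big)\mathcal W[f]=-2\Big|\mathrm{Ric}+\nabla^2f-\frac g{2\tau}\Big|^2. \tag{9}
$$
By (4), $\mathcal W[f]=0$, so the first equation in (8) holds. Substituting its trace into $\mathcal W[f]=0$ gives the second.

Now $\mathcal H[f]=0$ reads $f_\tau=-|\nabla f|^2$. Hence
$$
\partial_\tau(\nabla f)=-2(\mathrm{Ric}+\nabla^2f)(\nabla f)=-\nabla f/\tau,
$$
so the vector field $Z=\tau\nabla f$ is independent of $\tau$. At $\tau=1$ we have $0\le Zf=|Z|^2\le f$. Thus $f$ and $|Z|$ stay bounded along an integral curve of $Z$ on any bounded parameter interval. Since $g(1)$ is complete, $Z$ has a global flow $\phi_t$.

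By (8), $\partial_\tau(g/\tau)=-\tau^{-1}\mathrm{Lie}_Z(g/\tau)$. Therefore $\phi_{\log\tau}^*\big(g(\tau)/\tau\big)$ is constant in $\tau$, and equals $g(1)$. ∎

## 6. Proof of the theorem

Each $g_k$ is a κ-solution. Its reduced distance is $l_k$, its density is $u_k=(4\pi\tau)^{-n/2}e^{-l_k}$, and its reduced volume is $V(\tau_k\tau)$. By Proposition 3, the limit $V_\infty=\lim_{\tau\to\infty}V(\tau)$ exists.

**Step 1. Convergence.** The numbers $l_k(x_k,1)$ are bounded, by hypothesis or by part 1 of Corollary 2. By parts 3 and 2, both $l_k$ and the curvature of $g_k$ are bounded on $B_{g_k(1)}(x_k,\rho)\times[1/\rho,\rho]$ for each $\rho>1$, uniformly in $k$. Noncollapsing, applied at a fixed small radius, gives the volume bound required in (B).

So a subsequence converges to a flow $(M_\infty,g_\infty(\tau),x_\infty)$ with $\mathrm{Rm}\ge0$ and $g_\infty(1)$ complete. We use the convergence embeddings to regard $g_k$ and $l_k$ as defined on open sets exhausting $M_\infty$. By part 3 of Corollary 2 and Arzelà–Ascoli, along a further subsequence $l_k$ converges locally uniformly to a continuous function $l_\infty$. Put $u_\infty=(4\pi\tau)^{-n/2}e^{-l_\infty}$.

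**Step 2. $Pu_\infty=0$.** Let $a>0$ and $\varphi\in C_c^\infty(M_\infty\times(a,\infty))$. Let $v_k$ be the solution in Proposition 3 for the flow $g_k$, starting at time $a$. For large $k$, integration by parts gives
$$
\iint v_k\,(\partial_\tau+\Delta_{g_k})\varphi\;d\mu_{g_k}\,d\tau=0 .
$$
The functions $(\partial_\tau+\Delta_{g_k})\varphi$ are uniformly bounded and supported in a fixed compact set. So (7) yields
$$
\Big|\iint u_k\,(\partial_\tau+\Delta_{g_k})\varphi\;d\mu_{g_k}\,d\tau\Big|\le C_\varphi\big(V(a\tau_k)-V_\infty\big)\longrightarrow0 .
$$
Hence $Pu_\infty=0$ in the sense of distributions. By (C), $u_\infty$ is smooth. It is positive, so $l_\infty$ is smooth too.

**Step 3. $\mathcal H[l_\infty]=0$.** Fix a space-time point $z_0$ and a closed coordinate ball centred at it. On this ball put $\psi(z)=l_\infty(z)-|z-z_0|^2$. Since $l_k-\psi\to|z-z_0|^2$ uniformly, minimum points $z_k$ of $l_k-\psi$ tend to $z_0$.

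Let $f_k$ be the support function of $l_k$ at $z_k$ from Lemma 1. For large $k$, the smooth function $f_k-\psi$ has an interior local minimum at $z_k$. Writing $d$ for the space-time differential, we get
$$
df_k(z_k)=d\psi(z_k)\to dl_\infty(z_0),\qquad f_k(z_k)=l_k(z_k)\to l_\infty(z_0).
$$
The equation $\mathcal H_{g_k}[f_k](z_k)=0$ involves only the value and the first derivatives of $f_k$. Its limit is therefore $\mathcal H[l_\infty](z_0)=0$.

Lemma 4 now applies to $(g_\infty,l_\infty)$. It gives the soliton equation. It also shows that each $g_\infty(\tau)$ is isometric to $\tau g_\infty(1)$, and hence complete.

**Step 4. The limit is not flat.** Suppose that some $g_\infty(\tau)$ is flat. Then $g_\infty(1)$ is flat, and its universal cover is Euclidean $\mathbb R^n$. By (8), the lift $h$ of $l_\infty(\cdot,1)$ satisfies $\nabla^2h=\frac12 I$ and $h=|\nabla h|^2$. So $h(y)=|y-y_0|^2/4$ for some $y_0$. Deck transformations preserve $h$, so they fix $y_0$ and are trivial. Thus $M_\infty=\mathbb R^n$ and $\int u_\infty\,d\mu_{g_\infty(1)}=1$.

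For every compact $K\subset M_\infty$,
$$
\int_Ku_\infty\,d\mu_{g_\infty(1)}=\lim_{k\to\infty}\int_Ku_k\,d\mu_{g_k(1)}\le V_\infty .
$$
So $V_\infty\ge1$. Since $V$ is nonincreasing and at most $1$, we conclude that $V\equiv1$.

Now return to the original flow. By (7), $u=v$ for every starting time $a>0$. Hence $l$ is smooth and $Pu=0$. Being smooth, $l$ has the same differential as its support function at each point, so $\mathcal H[l]=0$. By Lemma 4, $g(\tau)$ is isometric to $\tau g(1)$. Therefore
$$
\sup_MR(\cdot,1)=\tau\sup_MR(\cdot,\tau)\le\Lambda\tau\qquad\text{for all }\tau>0 .
$$
Letting $\tau\to0$ gives $R(\cdot,1)\equiv0$. Since $\mathrm{Rm}\ge0$, the metric $g(1)$ is flat, contrary to the definition of a κ-solution. This completes the proof. ∎
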